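\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
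\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\spr}{\mathcal{B}}
\newcommand{\dspr}{\mathcal{B}^{\Delta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\arc}{\mathsf{K}_n^k}

\title{Centers and arc algebras for Delta Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the cohomology ring of every $\Delta$-Springer variety as the center of a category of $D$-modules on a partial flag variety. This extends the Brundan--Stroppel theorem on Springer fibers to a family of rings which includes the Haglund--Rhoades--Shimozono rings. For two-row partitions, the category consists of the modules over an arc algebra with an action of $SL_m$, whose invariants form the extended Khovanov arc algebra. The new algebra detects the intersections of irreducible components, and the extensions between its finite-dimensional simple modules are computed by Kazhdan--Lusztig polynomials. This answers a question of Lacabanne--Vaz--Wilbert. The algebra is infinite dimensional for $m\geq 2$, and we show that the expected finite-dimensional analog of Khovanov's algebra does not exist.
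\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology ring of a Springer fiber of type $A$ has a second life in representation theory. Khovanov \cite{Kho04} identified the cohomology of the $(k,k)$ Springer fiber with the center of his arc algebra. He conjectured that, for any Jordan type, the cohomology is the center of a regular block of parabolic category $\cO$. This was proved by Brundan \cite{Bru08} and by Stroppel \cite{Str09}. Brundan also treated singular blocks, whose centers are the cohomology rings of Spaltenstein varieties \cite{BrOs11}. For two rows, the block is the module category of the extended arc algebra $\arc$ \cite{Str09,BS3}. The morphism spaces between its projective modules are cohomology groups of intersections inside the Springer fiber \cite{StWe12}, and its homological algebra is governed by Kazhdan--Lusztig polynomials \cite{BS2}.

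The $\Delta$-Springer varieties $\dspr_{\lambda,m}$ of Griffin--Levinson--Woo \cite{GLW24} depend on a partition $\lambda$ and an integer $m$, and are Springer fibers when $m=0$. Their cohomology rings include the generalized coinvariant algebras of Haglund--Rhoades--Shimozono \cite{HRS18}, which realize the Delta conjecture at $t=0$. Gillespie--Griffin \cite{GiGr24} placed these varieties in the theory of Borho--MacPherson \cite{BoMc83}, and Chou \cite{Cho26} recently presented their equivariant cohomology. To our knowledge, no analog of the Brundan--Stroppel theorem has been found for them.

\subsubsection*{Motivation}

Lacabanne--Vaz--Wilbert \cite{LVW24} described the components of two-row $\Delta$-Springer varieties by cup diagrams with a cut line. They asked for an arc algebra having the cohomology ring as its center, together with a link to Kazhdan--Lusztig theory. Saunders--Wilbert \cite{SaWi22} had raised the problem of an arc algebra for one-row exotic Springer fibers, which form a special case.

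The obvious attempt is to imitate Khovanov's multiplication on the cohomology of the pairwise intersections of components. We will see that this cannot work. Our solution instead treats the $m$ vertices to the right of the cut line as carrying an action of the group $SL_m$.

\subsubsection*{What we do in this paper}

To each pair $(\lambda,m)$ we attach a partial flag variety, a unipotent group $U$ acting on it, and a character $\psi$ of $U$. Let $\cW_{\lambda,m}$ be the category of all $(U,\psi)$-equivariant $D$-modules, holonomic or not. For $\lambda=(n-k,k)$, the variety is a Grassmannian of $\C^n$, the character is trivial, and $U$ is the unipotent radical of the parabolic subgroup with blocks $(1,\ldots,1,m)$.

\begin{mainthm}[Corollary \ref{cor:delta} and Proposition \ref{prop:strata}]
For all $\lambda$ and $m$, the center of $\cW_{\lambda,m}$ is isomorphic to $H^*(\dspr_{\lambda,m})$. The category $\cW_{\lambda,m}$ is the module category of a left Noetherian algebra $A_{\lambda,m}$, which has one finite-dimensional simple module for each cell of $\dspr_{\lambda,m}$.
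\end{mainthm}

We deduce this from a restriction theorem valid in every Lie type. There $\cW$ depends on two orthogonal sets $I$ and $J$ of simple roots. The first one determines a semisimple group $\Gamma$, and the second one determines $\psi$.

\begin{mainthm}[Theorems \ref{thm:restriction} and \ref{thm:typeA}]
The category $\cW$ is the module category of an algebra $A$ with a $\Gamma$-action, and $A^\Gamma$ is the basic algebra of a block of parabolic category $\cO$. The center of $A$ consists of those central elements of the block which commute with wall-crossing along $I$. In type $A$, it is the cohomology ring of a generalized Springer fiber of Borho--MacPherson.
\end{mainthm}

For two rows we describe the algebra by diagrams. Write $K_\ba$ for the irreducible component labeled by a $\Delta$-cup diagram $\ba$.

\begin{mainthm}[Theorems \ref{thm:arc} and \ref{thm:intersections}]
Let $\lambda=(n-k,k)$ and $A=A_{\lambda,m}$. Then $A^{SL_m}=\arc$, and $A$ is spanned by decorated circle diagrams with a Temperley--Lieb diagram inserted to the right of the cut line. The center $H^*(\dspr_{\lambda,m})$ acts on $e_\ba Ae_\bb$ through a faithful action of $H^*(K_\ba\cap K_\bb)$. The finite-dimensional simple modules are labeled by $\Delta$-weights, and their extension groups are given by Kazhdan--Lusztig polynomials.
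\end{mainthm}

The algebra $A$ is infinite dimensional once $m\geq2$. Our last result explains why a new kind of algebra is needed at exactly this point.

\begin{mainthm}[Theorem \ref{thm:obstruction}]
If $2\leq m\leq k$ and $\dspr_{(n-k,k),m}$ is reducible, then $\bigoplus_{\ba,\bb}H^*(K_\ba\cap K_\bb)$ has no associative multiplication of Khovanov type.
\end{mainthm}

Brundan's theorem is an input to our proof, as are the equivalences of Bernstein--Gelfand \cite{BeGe80} and Mili\v{c}i\'c--Soergel \cite{MiSo97}. Webster \cite{Web11} used these equivalences to identify singular parabolic blocks with Whittaker modules, which is the case $I=\emptyset$ of our setting. The passage from $A^\Gamma$ to $A$ is a de-equivariantization in the spirit of Arkhipov--Gaitsgory \cite{ArGa03}. The principle that a category with a group action is controlled by its highest weight part appears in \cite{BGO20}. Categories $\cO$ for nongeneric cocharacters occur in \cite{Los17}, and our results can be read as a version, for such cocharacters, of the description of centers predicted by symplectic duality \cite{BLPW16}.

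\subsubsection*{Conventions}

We work over $\C$. The center $Z(\mathcal{C})$ of a category is the endomorphism ring of its identity functor. An element $z\in Z(\mathcal{C})$ \emph{commutes} with an endofunctor $F$ if $F(z_M)=z_{FM}$ for all $M$. This property passes to sums, summands and compositions of functors. We write $Z(\fg)$ for the center of $U(\fg)$, and label central characters by highest weights, using the dot action.

\section{\texorpdfstring{$\Delta$}{Delta}-Springer varieties}

\subsection{Definition and a dual description}

Let $\lambda=(\lambda_1,\ldots,\lambda_s)$ be a partition of $n$ with $s\geq2$, and let $0\leq m\leq\lambda_s$. Put
\[
\kappa_j=\lambda_j-m,\qquad d=n-m(s-1)=|\kappa|+m.
\]
For a nilpotent endomorphism $x$ of $\C^n$ of Jordan type $\lambda$, the \emph{$\Delta$-Springer variety} is
\[
\dspr_{\lambda,m}=\{0=F_0\subset F_1\subset\cdots\subset F_d\subseteq\C^n\mid \dim F_i=i,\ xF_i\subseteq F_{i-1},\ \im x^m\subseteq F_d\}.
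\]
A \emph{$\Delta$-word} is an element of $\{1,\ldots,s\}^d$ in which each letter $j$ occurs at least $\kappa_j$ times. The cells of the affine paving of \cite{GLW24} are indexed by the $\Delta$-words.

The condition on $\im x^m$ can be removed by dualizing. Let
\[
N=d(s-1)+m,\qquad \lambda^*=(d-\kappa_s,\ldots,d-\kappa_1),
\]
so that $\lambda^*$ is a partition of $N$. If $s=2$, then $N=n$ and $\lambda^*=\lambda$.

\begin{lem}\label{lem:dual}
Let $x^*$ be a nilpotent endomorphism of $\C^N$ of Jordan type $\lambda^*$. Then
\[
\dspr_{\lambda,m}\cong\{0=G_0\subset G_1\subset\cdots\subset G_d\subseteq\C^N\mid \dim G_i=i(s-1),\ x^*G_i\subseteq G_{i-1}\}.
\]
\end{lem}

\begin{proof}
For $\mu\in\mathbb{Z}^s$, consider the lattice $L_\mu=\bigoplus_j z^{-\mu_j}\C[[z]]$ in $\C((z))^s$. Identify $(\C^n,x)$ with $(L_\lambda/L_0,z)$, so that $\im x^m=L_\kappa/L_0$. A point of $\dspr_{\lambda,m}$ is then a chain of lattices $L_0=F_0\subset\cdots\subset F_d$ with one-dimensional quotients and with $L_\kappa\subseteq F_d$. The inclusion $F_d\subseteq L_\lambda=z^{-m}L_\kappa$ is automatic, because $F_d/L_\kappa$ has dimension $m$.

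Set $G_i=z^{-i}F_i^\vee$, where $F_i^\vee$ is the dual lattice. The inclusions $zF_i\subseteq F_{i-1}\subseteq F_i$ are equivalent to $zG_i\subseteq G_{i-1}\subseteq G_i$, and $\dim G_i/G_{i-1}=s-1$. The inclusion $L_\kappa\subseteq F_d$ is equivalent to $G_d\subseteq z^{-d}L_{-\kappa}$. Finally, $z$ has Jordan type $\lambda^*$ on $z^{-d}L_{-\kappa}/L_0$.
\end{proof}

\subsection{Generalized Springer fibers}

Let $I$ and $J$ be disjoint subsets of $\{1,\ldots,N-1\}$ such that no element of $I$ is adjacent to an element of $J$. The orbits of the parabolic subgroup $W_{I\cup J}\subseteq S_N$ cut $\{1,\ldots,N\}$ into blocks. For a nilpotent $x\in\mathfrak{sl}_N$, let $\spr_x^{I,J}$ be the variety of $x$-stable partial flags with these block sizes, such that $x$ acts by zero on the subquotients belonging to the blocks of $J$.

Thus $\spr_x^{\emptyset,J}$ is a Spaltenstein variety. By Lemma \ref{lem:dual}, we have $\dspr_{\lambda,m}\cong\spr_{x^*}^{I,J}$ for
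\begin{equation}\label{eq:IJ}
I=\{N-m+1,\ldots,N-1\},\qquad J=\{i<N-m\mid s-1\text{ does not divide }i\}.
\end{equation}

Let $\fh$ be the diagonal Cartan subalgebra and $R=S(\fh)^{W_J}$. Chern classes of tautological bundles define a ring homomorphism $R\to H^*(\spr_x^{\emptyset,J})$, which is surjective by \cite{BrOs11}. The following result is a case of \cite{BoMc83}.

\begin{prop}\label{prop:BM}
The action of $W_I$ on $R$ descends to $H^*(\spr_x^{\emptyset,J})$, and pullback gives a ring isomorphism $H^*(\spr_x^{I,J})\cong H^*(\spr_x^{\emptyset,J})^{W_I}$.
\end{prop}

Indeed, the map $\spr_x^{\emptyset,J}\to\spr_x^{I,J}$ is locally a base change of the Springer resolution for the blocks of $I$. The invariant part of the Springer sheaf is the constant sheaf, and the Springer action permutes the Chern classes.

\section{A restriction theorem for centers}

\subsection{The category \texorpdfstring{$\cW$}{W}}

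In this section, $\fg$ is any semisimple Lie algebra, with Borel subalgebra $\fh\oplus\fn$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$. We fix a standard parabolic subalgebra $\fq$, and two disjoint and mutually orthogonal sets $I$ and $J$ of simple roots.

Let $\fk$ be the semisimple subalgebra with simple roots $I$, and $\Gamma$ its simply connected group. Let $\fu\subseteq\fn$ be the nilradical of the standard parabolic subalgebra attached to $I$. Choose a character $\psi$ of $\fn$ which is nonzero exactly on the simple root spaces in $J$. By orthogonality, $\Gamma$ fixes $\psi|_\fu$. We write $\fu^\psi=\{u-\psi(u)\mid u\in\fu\}$, and similarly $\fn^\psi$.

Let $\cF$ be the variety of parabolic subalgebras conjugate to the opposite of $\fq$, and let $\cD$ be its ring of global differential operators. The map $U(\fg)\to\cD$ is surjective. Its kernel is the image, under the Chevalley anti-involution, of the annihilator of the parabolic Verma module of highest weight $0$ \cite{BoBr82}.

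\begin{defn}
Let $\cW$ be the category of all $\cD$-modules on which $\fu^\psi$ acts locally nilpotently. Let $\cN\subseteq\cW$ be the full subcategory on which $\fn^\psi$ acts locally nilpotently.
\end{defn}

By localization \cite{BeBe81}, $\cW$ is the category of $(U,\psi)$-equivariant quasi-coherent $D$-modules on $\cF$, where $U=\exp\fu$.

The dominant weight $\nu=-\sum_{j\in J}\varpi_j$ has stabilizer $W_J$. We denote by $\cO$ the block of $\fq$-parabolic category $\cO$ with generalized central character $\nu$. For $i\in I$, let $T_i$ be the translation functor from $\nu$ to $\nu-\varpi_i$, let $T_i'$ be the translation back, and put $\theta_i=T_i'T_i$.

\begin{thm}\label{thm:restriction}
The category $\cW$ is equivalent to the category of all modules over a left Noetherian algebra $A$ with a rational $\Gamma$-action. The subalgebra $A^\Gamma$ is the basic algebra of $\cO$. We have $Z(A)\subseteq Z(A^\Gamma)=Z(\cO)$, and
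\[
Z(\cW)=Z(A)=\{z\in Z(\cO)\mid z\text{ commutes with }\theta_i\text{ for all }i\in I\}.
\]
\end{thm}

\subsection{Harish-Chandra bimodules}

A \emph{Harish-Chandra bimodule} is a bimodule over an enveloping algebra whose adjoint action is locally finite. We do not require finite generation. The equivalences quoted below extend from finitely generated objects by taking unions.

We write $\widehat U(\fg)_\mu$ for the projective system of quotients of $U(\fg)$ by the powers of the maximal ideal of $Z(\fg)$ at $\mu$. The tensor product of this system with a finitely generated bimodule of generalized right central character $\mu$ stabilizes, so we treat it as a module. We use the following results.

\begin{enumerate}
\item[(H1)] \cite{Kos75} Suppose that $M$ has generalized central character $\mu$ and that $V$ is finite dimensional. Then $V\otimes M$ is a sum of modules with generalized central characters $\mu+\epsilon$, where $\epsilon$ is a weight of $V$. This also holds for reductive Lie algebras.

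\item[(H2)] \cite[Theorem 5.1]{MiSo97} Let $\fp_J$ be the standard parabolic subalgebra with Levi factor $\fl_J$, and put
\[
\widehat M=U(\fg)\otimes_{U(\fp_J)}\bigl(\widehat U(\fl_J)_\nu\otimes_{U(\fn\cap\fl_J)}\C_\psi\bigr).
\]
The functor $-\otimes_{U(\fg)}\widehat M$ is an equivalence. Its source consists of the Harish-Chandra bimodules with generalized right central character $\nu$. Its target consists of the $\fg$-modules on which $\fn^\psi$ acts locally nilpotently and $Z(\fg)$ acts locally finitely with integral characters.

\item[(H3)] \cite[Theorem 5.9]{BeGe80}, see also \cite{Web11}. Let $\cH$ consist of those bimodules in (H2) whose left action factors through $\cD$. Exchanging the two sides and tensoring with the Verma module of highest weight $0$ identifies the finitely generated objects of $\cH$ with $\cO$. Translation functors on the right of $\cH$ become translation functors on $\cO$.

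\item[(H4)] \cite{BeGe80} For a finite-dimensional $\fk$-module $V$, let $\theta_V$ be the endofunctor of $\fk$-modules with generalized trivial central character given by $V\otimes-$ followed by projection. It is a sum of indecomposable projective functors $\theta_w$, with $w\in W_I$. Each $\theta_w$ occurs in some $\theta_V$, and is a summand of a product of wall-crossing functors. Translation from an integral central character to the trivial one kills no nonzero module.
\end{enumerate}

An exact and faithful tensor functor preserves left annihilators. Hence (H2) restricts to an equivalence $\cH\simeq\cN$.

Let $\fp$ be the standard parabolic subalgebra attached to $I\cup J$. Its Levi factor splits as $\fl=\fl'\oplus\fk$, where $\fl'$ is reductive with simple roots $J$. We write $\Ind=U(\fg)\otimes_{U(\fp)}-$ for induction from $\fl$-modules.

\begin{lem}\label{lem:finite}
On any $M\in\cW$, the algebra $Z(\fk)$ acts locally finitely with integral characters.
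\end{lem}

\begin{proof}
The nilradical $\mathfrak{v}$ of $\fp$ lies in $\fu$ and is killed by $\psi$, so it acts locally nilpotently. On $M^{\mathfrak{v}}$, the action of $Z(\fg)$ factors through the Harish-Chandra homomorphism $Z(\fg)\to Z(\fl)$, which is a finite map. Since $Z(\fg)$ acts by the trivial character, $Z(\fl)$ acts on $M^{\mathfrak{v}}$ through a finite-dimensional quotient whose characters lie in $W\cdot0$.

The subspaces $M_r=\{y\in M\mid\mathfrak{v}^ry=0\}$ are $\fl$-submodules which exhaust $M$. The quotient $M_{r+1}/M_r$ embeds in $\Hom(\mathfrak{v}^{\otimes r},M^{\mathfrak{v}})$. Now apply (H1).
\end{proof}

\subsection{Weakly equivariant modules}

Let $\cW^\Gamma$ be the category of objects $X\in\cW$ with a rational $\Gamma$-action for which $\cD\otimes X\to X$ is equivariant. We write $\Hom^\Gamma$ for its morphisms. Let $\partial$ be the differential of the $\Gamma$-action. The formula
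\begin{equation}\label{eq:right}
y\cdot\xi=\xi y-\partial_\xi(y)\qquad(y\in X,\ \xi\in\fk)
\end{equation}
defines a right action of $\fk$ which commutes with $\cD$. It makes $X$ a Harish-Chandra $\fk$-bimodule.

By Lemma \ref{lem:finite} and (H1), the right action of $Z(\fk)$ is locally finite with integral characters. Hence $X=\bigoplus_\chi X_\chi$ according to generalized right central characters. Let $\cW^\Gamma_0$ be the summand of $\cW^\Gamma$ belonging to the trivial character.

Projective functors of $\fk$ act on $\cW_0^\Gamma$, by tensoring on the right with the bimodules which represent them. Concretely,
\[
\theta_VX=(V\otimes X)_0,
\]
where $\cD$ acts on $X$ and $\Gamma$ acts diagonally.

Let $X,X'\in\cW_0^\Gamma$, with $X$ finitely generated. Then $X$ is generated by a finite-dimensional $\Gamma$-stable subspace, so $\Hom_\cD(X,X')$ is a rational $\Gamma$-module. Its isotypic decomposition is
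\begin{equation}\label{eq:hom}
\Hom_\cD(X,X')=\bigoplus_{V\text{ simple}}\Hom^\Gamma(\theta_VX,X')\otimes V.
\end{equation}

Put $\widehat U=\widehat U(\fk)_0$. Let $\widehat\Delta=U(\fk)\otimes_{U((\fh\oplus\fn)\cap\fk)}\widehat U(\fh\cap\fk)_0$ be the deformed dominant Verma module of $\fk$.

\begin{lem}\label{lem:Phi}
The functor $\Phi=-\otimes_{U(\fk)}\widehat\Delta$ is an equivalence $\cW_0^\Gamma\to\cN$.
\end{lem}

\begin{proof}
Apply (H2) to $\fk$ and the zero character. Then $\Phi$ is an equivalence between the underlying categories of $\fk$-bimodules and $\fk$-modules. By Lemma \ref{lem:finite}, its target contains the restrictions of all objects of $\cN$. It remains to transport the $\cD$-action.

The functor $\Phi$ commutes with tensoring the left action by a finite-dimensional module. A compatible $\cD$-action on a bimodule $X$ is a bimodule map $\fg\otimes X\to X$ which satisfies three conditions. It is a Lie algebra action, it extends the left action of $\fk$, and it kills the kernel of $U(\fg)\to\cD$. Each condition is a family of identities between maps $V\otimes X\to X$, with $V$ finite dimensional. Such identities are preserved and reflected by $\Phi$. The same is true of the $\cD$-linearity of a morphism.

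Finally, let $V_r$ be the span of the products of $r$ elements of $\fu^\psi$. It is finite dimensional and $\Gamma$-stable. The vectors killed by $V_r$ form the kernel of a map $X\to V_r^*\otimes X$, and $\Phi$ preserves kernels and unions. So $\fu^\psi$ is locally nilpotent on $X$ if and only if it is locally nilpotent on $\Phi X$. Since $\fn=(\fn\cap\fk)\ltimes\fu$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:equiv}
There is an equivalence $M\mapsto X_M$ from $\cO$ to the finitely generated objects of $\cW_0^\Gamma$. It takes $\theta_i$ to the $i$th wall-crossing functor of $\fk$, for every $i\in I$.
\end{prop}

\begin{proof}
Let $\widehat E=\widehat U(\fl')_\nu\otimes_{U(\fn\cap\fl')}\C_\psi$, and define
\[
\Psi\colon\cH\to\cW_0^\Gamma,\qquad \Psi(Y)=Y\otimes_{U(\fg)}\Ind(\widehat E\boxtimes\widehat U).
\]
The group $\Gamma$ acts by conjugation on $Y$, $U(\fg)$ and $\widehat U$. The stabilizer of $\nu$ lies in $W_{I\cup J}$, so $Z(\fg)$ and $Z(\fl)$ have the same completion at $\nu$. Thus the tensor product stabilizes. Moreover, $\fu^\psi$ acts locally nilpotently on it, because the adjoint action on $Y$ is locally finite.

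Transitivity of induction gives $\Ind(\widehat E\boxtimes\widehat\Delta)=\widehat M$. Therefore $\Phi\Psi$ is the equivalence $\cH\simeq\cN$, and $\Psi$ is an equivalence by Lemma \ref{lem:Phi}. We compose it with (H3).

For the last claim, we check that $\Ind$ commutes with translation from $\mu$ to $\mu'$, where $\{\mu,\mu'\}=\{\nu,\nu-\varpi_i\}$. Let $V$ be the simple $\fg$-module with extremal weight $\mu'-\mu$, and let $M$ be an $\fl$-module with generalized central character $\mu$. The module $V\otimes\Ind M$ has a natural filtration with subquotients $\Ind(V_j\otimes M)$, where the $V_j$ are the $\fl$-composition factors of $V$. By (H1), a subquotient contributes to the central character $\mu'$ only if $\mu+\epsilon\in W\cdot\mu'$ for a weight $\epsilon$ of $V_j$. By Jantzen's lemma \cite[\S2.9]{Jan79}, this forces $\epsilon$ to be conjugate to $\mu'-\mu$ under the stabilizer of $\mu$. That stabilizer lies in $W_{I\cup J}$. So only the factor with extremal weight $\mu'-\mu$ contributes, and its contribution is induced from the translation of $M$ for $\fl$.

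This factor is the tensor product of a character of $\fl'$ with a simple $\fk$-module. The two characters cancel when we translate to the wall and back. We obtain a natural isomorphism
\[
\theta_i\Ind(\widehat E\boxtimes\widehat U)\cong\Ind(\widehat E\boxtimes\theta_i\widehat U),
\]
which respects the right action of $\fk$ by naturality. Tensoring with $Y$ proves the claim.
\end{proof}

\subsection{The algebra \texorpdfstring{$A$}{A} and its center}

Let $P$ be the direct sum of the indecomposable projective objects of $\cO$, one from each isomorphism class.

\begin{defn}
We set $A=\End_\cD(X_P)^{\mathrm{op}}$, with its natural action of $\Gamma$.
\end{defn}

\begin{prop}\label{prop:generator}
The $\cD$-module $X_P$ is a finitely generated projective generator of $\cW$.
\end{prop}

\begin{proof}
For $M\in\cW$, let $C(M)=M\otimes\C[\Gamma]$ be the space of regular maps $f\colon\Gamma\to M$. It is an object of $\cW^\Gamma$ for the actions
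\[
(uf)(g)=(\mathrm{Ad}_gu)f(g),\qquad (hf)(g)=f(gh),\qquad u\in\cD,\ h\in\Gamma.
\]
Evaluation at $1$ gives
\[
\Hom_\cD(X_P,M)=\Hom^\Gamma(X_P,C(M)_0).
\]
The right side is exact in $M$, since $X_P$ is projective in $\cW_0^\Gamma$.

It remains to show that $C(M)_0\neq0$ whenever $M\neq0$. For every finite-dimensional $V$, the tensor identity shows that $V\otimes C(M)$ is a direct sum of copies of $C(M)$. If $C(M)_0=0$, then every $C(M)_\chi$ is killed by translation to the trivial central character. By (H4), this gives $C(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
By Proposition \ref{prop:generator}, the functor $\Hom_\cD(X_P,-)$ identifies $\cW$ with the category of $A$-modules. The algebra $A$ is left Noetherian because $X_P$ is a Noetherian $\cD$-module. Proposition \ref{prop:equiv} gives $A^\Gamma=\End_\cO(P)^{\mathrm{op}}$.

The right action \eqref{eq:right} defines a homomorphism $U(\fk)\to A$. Elements of $A$ commute with the left action of $\fk$ on $X_P$. Hence the differential of the $\Gamma$-action on $A$ is given by commutators with the image of $\fk$. It follows that $Z(A)\subseteq A^\Gamma$, and therefore $Z(A)\subseteq Z(A^\Gamma)=Z(\cO)$.

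Let $z\in Z(\cO)$, and transport the functors $\theta_V$ to $\cO$ by Proposition \ref{prop:equiv}. By \eqref{eq:hom}, the element $z$ is central in $A$ if and only if
\[
z_P\circ f=f\circ\theta_V(z_P)\qquad\text{for all $V$ and all }f\colon\theta_VP\to P.
\]
Naturality of $z$ turns the left side into $f\circ z_{\theta_VP}$. The functor $\theta_V$ has an exact right adjoint, so $\theta_VP$ is projective. It thus embeds in a sum of copies of $P$, and the condition becomes $z_{\theta_VP}=\theta_V(z_P)$. Since $\theta_V$ is exact and $P$ is a generator, this says that $z$ commutes with $\theta_V$. By (H4), $z$ commutes with all $\theta_V$ if and only if it commutes with all $\theta_i$, $i\in I$.
\end{proof}

\subsection{Finite-dimensional modules}

If $\fk$ acts locally finitely on $L\in\cW$, then this action integrates to $\Gamma$. In this way $L$ is an object of $\cW^\Gamma_0$ with zero right action. If $L$ is also finitely generated, we regard it as an object of $\cO$ by Proposition \ref{prop:equiv}.

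\begin{prop}\label{prop:fd}
The finite-dimensional $A$-modules correspond to the finitely generated objects of $\cW$ on which $\fk$ acts locally finitely. For two such objects,
\[
\Ext^*_A(L,L')\cong\Ext^*_\cO(L,L'),
\]
compatibly with Yoneda products.
\end{prop}

\begin{proof}
Let $F$ be a finite-dimensional $A$-module. Through $U(\fk)\to A$, it is a $\fk$-module with generalized trivial central character, so $\fk$ acts by zero. Thus $X_P\otimes_AF$ is a quotient of finitely many copies of $X_P/X_P\fk$. On this module the left action of $\fk$ is locally finite, by \eqref{eq:right}.

Conversely, let $\fk$ act locally finitely on a finitely generated $L'\in\cW$. If $V$ is simple and nontrivial, then the right central character of $V^*\otimes L'$ is nontrivial. By adjunction, only the trivial representation contributes to \eqref{eq:hom}. Therefore
\[
\Hom_\cD(X_M,L')=\Hom_\cO(M,L')\qquad\text{for all }M\in\cO.
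\]
Taking $M=P$ shows that $L'$ gives a finite-dimensional $A$-module. By Proposition \ref{prop:generator}, the exact functor $M\mapsto X_M$ takes a projective resolution of $L$ in $\cO$ to a projective resolution of $L$ in $\cW$. So it induces the stated isomorphism.
\end{proof}

\section{Cohomology rings as centers}

\subsection{Computation of the center}

The completion of $Z(\fg)$ at $\nu$ is the completion of $R=S(\fh)^{W_J}$ at $0$, in coordinates centered at $\nu$. This gives a homomorphism $R\to Z(\cO)$. Fix $i\in I$. We view $\alpha_i$ as an element of $R$ using the Killing form, so that $R=R^{s_i}\oplus\alpha_iR^{s_i}$.

Soergel's description of translation functors as restriction and induction along $R^{s_i}\subset R$ \cite{Soe90,Soe92,Str04} gives the following facts.
\begin{enumerate}
\item[(S1)] The functors $T_i$ and $T_i'$ commute with the action of $R^{s_i}$.
\item[(S2)] We have $T_iT_i'\cong R\otimes_{R^{s_i}}-$, where $R$ acts between the two functors.
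\item[(S3)] The endomorphism $\alpha_i$ of the identity functor factors through $\theta_i$.
\end{enumerate}

\begin{lem}\label{lem:invariant}
An element in the image of $R\to Z(\cO)$ commutes with $\theta_i$ if and only if it lies in the image of $R^{s_i}$.
\end{lem}

\begin{proof}
One implication is (S1). For the other, suppose that $p_0+\alpha_ip_1$ commutes with $\theta_i$, where $p_0,p_1\in R^{s_i}$. Let $\alpha'$ and $\alpha''$ be the endomorphisms of $\theta_i$ obtained by applying $\alpha_i$ after and before the functor. Then $(\alpha'-\alpha'')p_1=0$ on $\theta_i$.

By (S2), we have $T_i\theta_i=(1\otimes T_i)\oplus(\alpha_i\otimes T_i)$. The component of $(\alpha'-\alpha'')p_1$ from the first summand to the second is $p_1$. Hence $p_1$ vanishes on $T_i$, and so on $\theta_i$. By (S3) and naturality, $\alpha_ip_1$ vanishes on the identity functor.
\end{proof}

\begin{thm}\label{thm:typeA}
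Let $\fg=\mathfrak{sl}_N$, and let $x$ be a nilpotent element whose Jordan block sizes are the block sizes of $\fq$. Then $Z(\cW)\cong H^*(\spr_x^{I,J})$ as algebras.
\end{thm}

\begin{proof}
By \cite{Bru08,BrOs11}, the maps $R\to Z(\cO)$ and $R\to H^*(\spr_x^{\emptyset,J})$ are surjective and have the same kernel. This kernel is $W_I$-stable by Proposition \ref{prop:BM}. The image of $R^{s_i}$ in the quotient is therefore the subring of $s_i$-invariants. Theorem \ref{thm:restriction} and Lemma \ref{lem:invariant} give $Z(\cW)\cong H^*(\spr_x^{\emptyset,J})^{W_I}$, and we conclude by Proposition \ref{prop:BM}.
\end{proof}

Let $\cW_{\lambda,m}$ and $A_{\lambda,m}$ be the category and the algebra obtained from the sets \eqref{eq:IJ}, where the block sizes of $\fq$ are the parts of $\lambda^*$, in any fixed order. In this case $\Gamma=SL_m$. Lemma \ref{lem:dual} now gives our main result.

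\begin{cor}\label{cor:delta}
For every $\lambda$ and $m$, we have $Z(\cW_{\lambda,m})=Z(A_{\lambda,m})\cong H^*(\dspr_{\lambda,m})$.
\end{cor}

\begin{exe}
For $\lambda=((m+1)^s)$, we have $d=s+m$. By \cite{GLW24}, the center is the Haglund--Rhoades--Shimozono ring
\[
\C[x_1,\ldots,x_d]/(x_1^s,\ldots,x_d^s,\ e_d,e_{d-1},\ldots,e_{d-s+1}),
\]
where $e_r$ is the $r$th elementary symmetric polynomial.
\end{exe}

\begin{rem}
Let $\fg$ be arbitrary and let $\fq$ be the Borel subalgebra. Then $Z(\cO)$ is the ring of $W_J$-invariants in the coinvariant algebra \cite{Soe90}. The same proof identifies $Z(\cW)$ with the ring of $W_{I\cup J}$-invariants, which is the cohomology of a partial flag variety.
\end{rem}

\subsection{Strata and cells}

For a $\Delta$-word $w$ in which $j$ occurs $a_j$ times, let $\cF_w$ be the variety of flags in $\C^m$ whose subquotients have dimensions $a_j-\kappa_j$, ordered as in $\cF$.

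\begin{prop}\label{prop:strata}
The category $\cW_{\lambda,m}$ has a finite filtration by Serre subcategories whose subquotients are the categories of $D$-modules on the varieties $\cF_w$, one for each $\Delta$-word $w$. The finite-dimensional simple $A_{\lambda,m}$-modules are in bijection with the $\Delta$-words.
\end{prop}

\begin{proof}
Renumber the letters so that $\cF$ consists of the flags with successive quotients of dimensions $d-\kappa_1,\ldots,d-\kappa_s$. Its coordinate flags are indexed by the words $u$ of length $N$ having these multiplicities, where the $j$th space is spanned by the basis vectors $v_i$ with $u_i\leq j$. The orbits of $\Gamma U$ correspond to such words up to permutation of the last $m$ letters.

Filter $\cW_{\lambda,m}$ by supports. The subquotient attached to an orbit $\Omega$ is the category of $(U,\psi)$-equivariant $D$-modules on $\Omega$. The orbit fibers over a partial flag variety of $\Gamma$. The fibers are $U$-orbits, hence affine spaces, and all stabilizers are connected.

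If $\psi$ is nontrivial on the stabilizer in $U$ of a point of $\Omega$, then the subquotient is zero. Otherwise, there is a $\Gamma$-invariant function $f$ on $\Omega$ with $f(gy)=f(y)+\psi(g)$ for $g\in U$. Twisting by $e^f$ and descending along the fibration identifies the subquotient with the category of $D$-modules on the base. Call such an orbit relevant.

The stabilizer of $u$ in $U$ is generated by root subgroups. For $i\in J$, it contains the subgroup of $\alpha_i$ exactly when $u_i\leq u_{i+1}$. So $\Omega$ is relevant if and only if $u$ is strictly decreasing on each of the first $d$ blocks of length $s-1$. Each of these blocks is then determined by the one letter it omits. Let $w$ be the word of omitted letters, with multiplicities $a_j$. The letter $j$ occurs
\[
(d-\kappa_j)-(d-a_j)=a_j-\kappa_j
\]
times among the last $m$ letters of $u$. Thus the relevant orbits correspond to the $\Delta$-words, and the base of the fibration is $\cF_w$.

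By Proposition \ref{prop:fd}, finite-dimensional simple modules are simple $(\Gamma U,\psi)$-equivariant $D$-modules. There are finitely many orbits and the stabilizers are connected, so there is exactly one such module for each relevant orbit.
\end{proof}

\section{The two-row arc algebra}

From now on, $\lambda=(n-k,k)$ and $0\leq m\leq k$. Thus $N=n$, $d=n-m$, $J=\emptyset$ and $\psi=0$. We abbreviate $A=A_{\lambda,m}$ and $\dspr=\dspr_{\lambda,m}$. The condition $\im x^m\subseteq F_d$ is automatic here, so $\dspr$ is equal to $\spr_x^{I,\emptyset}$. Its cohomology is generated by the classes $x_i=c_1(F_i/F_{i-1})$, $1\leq i\leq d$ \cite{GLW24}.

\subsection{Diagrammatic description}

A \emph{weight} is a sequence of $k$ symbols $\vee$ and $n-k$ symbols $\wedge$. Its cup diagram is obtained by repeatedly joining neighboring pairs $\vee\wedge$ and attaching rays to the other vertices. We draw the cut line between the vertices $d$ and $d+1$. Following \cite{LVW24}, a \emph{$\Delta$-weight} is a weight with no pair $\vee\wedge$ to the right of the cut line.

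We order the two blocks of $\fq$ so that $\cO$ is the category of finite-dimensional modules over the extended arc algebra $\arc$. The following facts are taken from \cite{Str05,Str09,BS2,BS3}.

\begin{enumerate}
\item[(D1)] The simple modules $L_\beta$, their projective covers $P_\beta$ and the corresponding idempotents $e_\beta$ are indexed by weights. We have $\theta_iL_\beta\neq0$ exactly when $\beta$ has $\vee\wedge$ in positions $i,i+1$.

\item[(D2)] For $w\in S_m$, the functor $\theta_w$ vanishes on $\cO$ unless $w$ is fully commutative. The remaining functors are the functors $\theta_t$ attached to the Temperley--Lieb diagrams $t$ on the last $m$ vertices.

\item[(D3)] The space $\Hom(\theta_tP_\beta,P_\gamma)$ has a basis of oriented circle diagrams $\overline\beta\,t\,\gamma$, obtained by gluing the two cup diagrams to $t$. Composition is given by surgery. If both cup diagrams have $k$ cups, this space is zero unless every line of $\overline\beta\,t\,\gamma$ runs from top to bottom. In that case it is a tensor product of copies of $\C[y]/(y^2)$, one for each circle.

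\item[(D4)] Up to a common nonzero scalar, $x_i$ acts on this tensor product as $(-1)^iy$ in the factor of the circle through the vertex $i$. It acts by zero if that vertex lies on a line.
\end{enumerate}

For a Temperley--Lieb diagram $t$ on $m$ strands, corresponding to $w\in S_m$, define the $SL_m$-module
\[
\cL_t=\bigoplus_{V\text{ simple}}V^{\oplus[\theta_V:\theta_w]},
\]
where $[\theta_V:\theta_w]$ is the multiplicity of $\theta_w$ as a summand of $\theta_V$. It is nonzero by (H4), and it does not depend on $n$ or $k$. For the identity diagram it is $\C$.

\begin{thm}\label{thm:arc}
The algebra $A$ has the following properties.
\begin{enumerate}
\item We have $A^{SL_m}=\arc$ and $Z(A)\cong H^*(\dspr)$.
\item For all weights $\beta$ and $\gamma$, there is an isomorphism of $SL_m$-modules and of $Z(A)$-modules
\[
e_\beta Ae_\gamma\cong\bigoplus_t\Hom(\theta_tP_\beta,P_\gamma)\otimes\cL_t.
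\]
\item The finite-dimensional simple $A$-modules are the $L_\beta$ for $\Delta$-weights $\beta$. For two of them,
\[
\sum_i\dim\Ext_A^i(L_\beta,L_\gamma)\,q^i=\sum_{\delta}p_{\delta,\beta}(q)\,p_{\delta,\gamma}(q).
\]
Here $\delta$ runs over all weights, and the $p_{\delta,\beta}$ are the Kazhdan--Lusztig polynomials of the Grassmannian, normalized as in \cite[\S5]{BS2}.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is Theorem \ref{thm:restriction} together with Corollary \ref{cor:delta}. For the second part, decompose each $\theta_V$ in \eqref{eq:hom} and apply (D2).

A finite-dimensional simple module has zero right $\fk$-action, so it is killed by all $\theta_i$ with $i\in I$. By (D1), it is $L_\beta$ for a $\Delta$-weight $\beta$. A $\Delta$-weight is determined by its first $d$ symbols, and this gives a bijection with the $\Delta$-words. By Proposition \ref{prop:strata}, every $\Delta$-weight occurs. The stated formula holds for $\Ext_\cO$ by \cite[\S5]{BS2}, and hence for $\Ext_A$ by Proposition \ref{prop:fd}.
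\end{proof}

The multiplication can be read off from \eqref{eq:hom}. Take $f\colon\theta_VP_\beta\to P_\gamma$ and $g\colon\theta_{V'}P_\gamma\to P_\delta$, as well as $v\in V$ and $v'\in V'$. Then
\[
(f\otimes v)\cdot(g\otimes v')=\bigl(g\circ\theta_{V'}(f)\bigr)\otimes(v'\otimes v),
\]
where $\theta_{V'}\theta_V$ is viewed as a summand of $\theta_{V'\otimes V}$. So one performs surgery on the diagrams and takes the tensor product of the decorations.

\begin{rem}
By Proposition \ref{prop:fd}, the extension algebra of the finite-dimensional simple $A$-modules is an idempotent truncation of the Koszul dual of $\arc$. Up to Morita equivalence, this truncation is Webster's algebra \cite{Web17} for a weight space of $(\C^2)^{\otimes d}\otimes S^m\C^2$. It is the finite-dimensional counterpart of the dg algebra of \cite{LNV21}, which was the starting point of \cite{LVW24}. We do not use this remark, and we do not construct a categorical action of the blob algebra here.
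\end{rem}

\subsection{Intersections of irreducible components}

We recall some results of \cite[\S3 and \S5]{LVW24}. The irreducible components $K_\ba$ of $\dspr$ are indexed by the cup diagrams $\ba$ of $\Delta$-weights which have $k$ cups. We write $e_\ba$ and $P_\ba$ for the associated idempotent and projective module.

There is a topological embedding of $\dspr$ in $(\mathbb{S}^2)^d$. It identifies $K_\ba$ with the set of points $(y_1,\ldots,y_d)$ such that $y_j=-y_i$ for each cup joining $i,j\leq d$, and such that $y_i$ is the north pole $p$ for each ray. Up to a common sign, $x_i$ is the pullback of the generator of $H^2$ of the $i$th sphere.

Erase the part of $\overline\ba\bb$ to the right of the cut line. What remains consists of circles, of \emph{arcs} with both ends on the cut line, and of \emph{lines} which contain a ray. The intersection $K_\ba\cap K_\bb$ is empty if some line contains two rays of $\ba$ or two rays of $\bb$. Otherwise it is a product of spheres, one for each circle and each arc.

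\begin{thm}\label{thm:intersections}
The annihilator of $e_\ba Ae_\bb$ in $Z(A)=H^*(\dspr)$ is the kernel of restriction to $K_\ba\cap K_\bb$. Thus
\[
Z(A)/\Ann(e_\ba Ae_\bb)\cong H^*(K_\ba\cap K_\bb).
\]
In particular, $e_\ba Ae_\bb\neq0$ if and only if the two components meet.
\end{thm}

\begin{proof}
If the intersection is empty, the offending line is present in every diagram $\overline\ba\,t\,\bb$. Then $e_\ba Ae_\bb=0$ by (D3) and Theorem \ref{thm:arc}.

Otherwise $H^*(K_\ba\cap K_\bb)$ is the quotient of $\C[x_1,\ldots,x_d]$ by three kinds of relations:
\begin{itemize}
\item $x_i^2=0$ for all $i$;
\item $x_i+x_j=0$ if $i$ and $j$ are joined in $\ba$ or in $\bb$;
\item $x_i=0$ if $i$ lies on a line.
\end{itemize}
By (D4), these relations hold on every $\Hom(\theta_tP_\ba,P_\bb)$. Since $\cL_t\neq0$, it suffices to find one $t$ for which this space is free of rank one over $H^*(K_\ba\cap K_\bb)$.

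Draw $\overline\ba$ on top. To the right of the cut line, the diagram $\overline\ba\,t\,\bb$ is a crossingless matching of $2m$ points. These are the points where strands cross the cut line, together with the ends of the rays to its right. Every crossingless matching of these points arises from some $t$.

Let $f_\ba$ be the number of lines going from a ray of $\ba$ to the cut line, and let $r_\ba$ be the number of rays of $\ba$ to the right of the cut line. Define $f_\bb$ and $r_\bb$ likewise. Both diagrams have $n-2k$ rays, and every other line uses one ray from each. Hence $f_\ba+r_\ba=f_\bb+r_\bb$. By symmetry, assume that $f_\ba\geq f_\bb$.

On the cut line, no end of a line is enclosed by an arc, and the $f_\ba$ ends coming from $\ba$ lie above the $f_\bb$ ends coming from $\bb$. We choose the following matching.
\begin{itemize}
\item Close each arc with its mirror image.
\item Join the lowest $f_\bb$ of the upper ends to the $f_\bb$ lower ends, in nested fashion.
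\item Join the other $f_\ba-f_\bb$ upper ends to the leftmost of the $r_\bb$ bottom rays.
\item Join the remaining $r_\ba$ bottom rays to the $r_\ba$ top rays.
\end{itemize}
This matching is crossingless, and every resulting line runs from top to bottom. The resulting circles correspond bijectively to the original circles and arcs. By (D3) and (D4), this $t$ has the required property.
\end{proof}

\begin{exe}
Take $\lambda=(3,2)$ and $m=2$. Let $\ba$ have the cups $\{2,5\}$ and $\{3,4\}$, and let $\bb$ have the cups $\{1,4\}$ and $\{2,3\}$. The corresponding components of the ordinary Springer fiber meet in a point, whereas $K_\ba\cap K_\bb$ is a sphere. There are two diagrams $t$. The identity gives a single line, and the cup-cap diagram $t_1$ gives a line and a circle. Hence
\[
e_\ba Ae_\bb\cong\C\oplus\bigl(H^*(\mathbb{S}^2)\otimes\cL_{t_1}\bigr),\qquad \cL_{t_1}=S^2\C^2\oplus S^4\C^2\oplus\cdots.
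\]
The $SL_2$-invariant summand sees the point, and the other summand sees the sphere.
\end{exe}

\subsection{An obstruction to Khovanov's construction}

Let $1_{\ba\bb}$ be the unit of the ring $H^*(K_\ba\cap K_\bb)$. We say that an $H^*(\dspr)$-bilinear multiplication on $\bigoplus_{\ba,\bb}H^*(K_\ba\cap K_\bb)$ is \emph{of Khovanov type} if it satisfies two conditions.
\begin{enumerate}
\item The $1_{\ba\ba}$ are orthogonal idempotents, and the given direct sum is their Peirce decomposition.
\item If $K_\ba\cap K_\bb$ has codimension one in $K_\ba$, then $1_{\ba\bb}1_{\bb\ba}$ is a nonzero multiple of the class $[K_\ba\cap K_\bb]\in H^2(K_\ba)$.
\end{enumerate}
For $m=0$, Khovanov's multiplication has both properties. The second one is the rule for splitting a circle. The variety $\dspr$ is irreducible when $\lambda=(m,m)$, so we exclude this case.

\begin{thm}\label{thm:obstruction}
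If $2\leq m\leq k$ and $\lambda\neq(m,m)$, then no multiplication of Khovanov type is associative.
\end{thm}

\begin{proof}
We call a cup which crosses the cut line a half-cup. We choose three diagrams $\ba,\bb,\bc$ which differ only in a short window of vertices, followed by $m-2$ half-cups. We number the vertices of the window from $1$.

If $k>m$, the window has four vertices and is preceded by $n-2k$ rays and $k-m-1$ cups. The diagrams $\ba,\bb,\bc$ have a cup on $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ respectively, and half-cups on the other two vertices. Up to a common product of spheres, the three components are the subsets of $(\mathbb{S}^2)^4$ given by
\[
y_1=-y_2,\qquad y_2=-y_3,\qquad y_3=-y_4.
\]

If $k=m$, then $n>2k$. The window has three vertices and is preceded by $n-2k-1$ rays. Let $\ba$ have a ray followed by two half-cups. Let $\bb$ and $\bc$ have a cup on $\{2,3\}$ and on $\{1,2\}$ respectively, and a half-cup on the other vertex. Now the components are the subsets of $(\mathbb{S}^2)^3$ given by
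\[
y_1=p,\qquad y_2=-y_3,\qquad y_1=-y_2.
\]

In both cases, the pairwise intersections have codimension one, and $H^*(\dspr)$ surjects onto their cohomology. The class $x_2+x_3$ vanishes on $K_\bb$ but not on $K_\ba\cap K_\bc$. By bilinearity it kills $1_{\ba\bb}1_{\bb\bc}$, so this product has no term of degree zero. Similarly, $x_3+x_4$ in the first case and $x_1+x_2$ in the second case vanish on $K_\bc$ but not on $K_\ba\cap K_\bb$. So $1_{\ba\bc}1_{\bc\bb}$ has no term of degree zero either. Using bilinearity again, we get
\[
(1_{\ba\bb}1_{\bb\bc})1_{\bc\bb}\in H^{\geq4}(K_\ba\cap K_\bb).
\]

On the other hand, $1_{\ba\bb}(1_{\bb\bc}1_{\bc\bb})$ is a nonzero multiple of the restriction of $[K_\bb\cap K_\bc]\in H^2(K_\bb)$ to $K_\ba\cap K_\bb$. This restriction is $\pm(x_2+x_4)$ in the first case and $\pm x_2$ in the second. It is a nonzero class of degree two, so the two bracketings differ.
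\end{proof}

\subsection{The extremal cases}

If $m\leq1$, then $\Gamma$ is trivial and $A=\arc$. We are back to the theorem of Brundan and Stroppel.

If $m=k$, then $\dspr$ is the exotic Springer fiber of the bipartition $((n-2k),(k))$ \cite[\S4.2]{LVW24}. Every one-row exotic Springer fiber arises in this way. Thus $A$ is an arc algebra whose center is the cohomology ring of the exotic Springer fiber, and Theorem \ref{thm:intersections} recovers from $A$ the cohomology of the intersections studied in \cite{SaWi22}. For $2\leq k<n/2$, Theorem \ref{thm:obstruction} shows that these cohomology groups do not themselves form an algebra of Khovanov type.

\end{document}
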